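\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\one{\mathbf 1}

\begin{document}

\title{Kesten's theorem for reducible products of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the stationary solution of the stochastic recurrence equation driven
by i.i.d.\ $d\times d$ matrices $A_n$ and vectors $B_n$, and let $\alpha>0$ be
the zero of the pressure function. We describe the tail of $X$ without assuming
irreducibility, proximality or invertibility. For arbitrary real matrices the
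tail has exponent $\alpha$. It is of order exactly $t^{-\alpha}$ if and only if
$\E\|A_1\cdots A_n\|^\alpha$ is bounded, and then Kesten's limit exists in the
non-arithmetic case. For arbitrary non-negative matrices, and for real matrices
with no repeated critical block, the tail is comparable to
$t^{-\alpha}\E\|A_1\cdots A_{\lceil\log t\rceil}\|^\alpha$, and it is regularly
varying in the non-arithmetic case.
\end{abstract}

\maketitle

\section{Introduction and results}

This paper concerns the tail of the stationary law of the random recursion
$x\mapsto Ax+B$ on $\R^d$. Kesten \cite{Kes73} showed that the tail is asymptotic
to a power when the coefficients are non-negative and some product of the
matrices is strictly positive (see also \cite{Gol91} for $d=1$). His theorem has
been extended to strongly irreducible proximal matrices \cite{GL16}, to laws
satisfying density conditions \cite{KP04,AM12}, and to similarities
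\cite{BDGHU09}. The book \cite{BDM16} surveys the theory and its uses.

Reducible matrices, which occur in multivariate GARCH models, behave differently.
As far as we know, only special shapes have been treated. These include diagonal
matrices \cite{MW22}, triangular $2\times2$ matrices, where logarithmic factors
appear \cite{DMS19,DZ18,DM22}, and non-negative triangular matrices whose
diagonal entries have distinct tail indices \cite{MS21}. These works leave open
whether regular variation survives for general reducible matrices. We prove that
it does for all non-negative matrices, and we determine which real matrices obey
Kesten's pure power law. Our starting point is the method of Feng and
K\"aenm\"aki \cite{FK11}: put the matrices in block triangular form, and use
connecting words of bounded length inside each irreducible block.

Let $(A_n,B_n)_{n\ge1}$ be independent copies of a random pair $(A,B)$, where $A$
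is a real $d\times d$ matrix and $B\in\R^d$. Put $S_0=I$ and $S_n=A_1\cdots A_n$.
All norms are Euclidean or the associated operator norms. The {\it pressure
function} is
\[
P(q)=\lim_{n\to\infty}\frac1n\log\E\|S_n\|^q .
\]
We assume throughout that there are $0<\alpha<p$ such that
\begin{equation}\label{H}
\E\|A\|^p+\E|B|^p<\infty,\qquad P(\alpha)=0,\qquad P<0\ \text{ on }(0,\alpha).
\end{equation}
Then $X=\sum_{n\ge0}S_nB_{n+1}$ converges almost surely, and its law is the
unique stationary law of the recursion. We write
\[
Z_n=\E\|S_n\|^\alpha .
\]
The statements come first, and all proofs are given in \S\ref{sec-2}.

\begin{de}
The equation is {\it non-degenerate} if the law of $X$ is not carried by an
affine hyperplane, or if $A$ and $B$ have non-negative entries and no coordinate
of $X$ vanishes almost surely.
\end{de}

Non-degeneracy is also a standing assumption. It is a normalization: one may
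restrict the recursion to the affine hull of the support of $X$ or, in the
non-negative case, delete the vanishing coordinates, and then impose \eqref{H}.

Let $\Gamma$ be the closed semigroup generated by $I$ and the support of $A$, and
let $\A$ be its linear span, which is an algebra. As in
\cite[Proposition 1.4]{FK11}, a maximal flag of invariant subspaces gives an
orthonormal basis in which all $y\in\A$ are block upper triangular. We denote the
diagonal blocks by $\pi_j(y)$. Each $\pi_j(\A)$ is irreducible, and
$\|\pi_j(y)\|\le\|y\|$. Let $P_j$ be the pressure function of $\pi_j(A)$. The
next statement adapts results of \cite{FK11} to general laws.

\begin{pro}\label{pro-blocks}
For $0<q\le p$ we have $P(q)=\max_jP_j(q)$, and there is $C_q$ such that
\begin{equation}\label{gibbs}
e^{nP_j(q)}\le\E\|\pi_j(S_n)\|^q\le C_qe^{nP_j(q)}
\end{equation}
for all $j$ and $n\ge1$. Moreover, $1\le Z_n\le Cn^{(d-1)\max\{1,\alpha\}}$ for
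$n\ge1$.
\end{pro}

\begin{de}
A block $j$ is {\it critical} if $P_j(\alpha)=0$. An element $\gamma\in\Gamma$ is
{\it admissible} for $j$ if the spectral radius $r_j(\gamma)$ of $\pi_j(\gamma)$
is positive and is the only eigenvalue of $\gamma$ of that modulus. When $A$ and
$B$ are non-negative, we require only $r_j(\gamma)>0$. The equation is
{\it non-arithmetic} if, for each critical $j$, the numbers $\log r_j(\gamma)$
with $\gamma$ admissible generate a dense subgroup of $\R$.
\end{de}

\begin{re}
For triangular $A$ this says that, for each critical $j$, the law of
$\log|A_{jj}|$ on $\{A_{jj}\ne0\}$ is not carried by a discrete subgroup of $\R$.
(Squares of elements of $\Gamma$ have non-negative eigenvalues.) A condition of
this kind is needed for regular variation even when $d=1$.
\end{re}

A measure $\Lambda$ on $\R^d\setminus\{0\}$ is {\it homogeneous} if
$\Lambda(sE)=s^{-\alpha}\Lambda(E)$ for all $s>0$ and all Borel sets $E$.
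Convergence of measures is tested on bounded continuous functions vanishing near
the origin. We write $f\asymp g$ if $f/g$ is bounded above and below by positive
constants. Our first theorem holds for all real matrices.

\begin{thm}\label{thm-1}
Under the standing assumptions, the following hold.
\begin{itemize}
\item[(i)] $C^{-1}t^{-\alpha}\le\PP(|X|>t)\le
Ct^{-\alpha}(\log t)^{d\max\{1,\alpha\}}$ for $t\ge2$.
\item[(ii)] $\PP(|X|>t)=O(t^{-\alpha})$ if and only if $\sup_nZ_n<\infty$.
\item[(iii)] If $\sup_nZ_n<\infty$ and the equation is non-arithmetic, then
$t^\alpha\PP(X/t\in\cdot\,)$ converges as $t\to\infty$ to a non-zero homogeneous
measure. In particular, $t^\alpha\PP(|X|>t)$ has a finite positive limit.
\end{itemize}
\end{thm}

\begin{re}
The sequence $Z_n$ is bounded if $\R^d$ is a direct sum of irreducible subspaces,
by \eqref{gibbs}. It is also bounded if only one diagonal block is critical, as
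one sees by summing the terms \eqref{terms} below. In particular, (iii) applies
to all irreducible non-arithmetic equations, proximal or not.
\end{re}

The main result also covers the case where several critical blocks interact.

\begin{thm}\label{thm-2}
Suppose that $A$ has non-negative entries, or that no two critical blocks are
conjugate as representations of $\A$. Then
\begin{equation}\label{order}
\PP(|X|>t)\asymp t^{-\alpha}Z_{\lceil\log t\rceil}\qquad(t\ge2).
\end{equation}
If the equation is also non-arithmetic, then the tail is regularly varying:
\[
\lim_{t\to\infty}\frac{\PP(|X|>st)}{\PP(|X|>t)}=s^{-\alpha}\qquad(s>0).
\]
\end{thm}

\begin{re}
Individual coordinates are treated in \S\ref{sec-3}. There we also show that, for
$d=3$ and fixed $\alpha<1$, the last factor in \eqref{order} can have order
$(\log t)^\beta$ for any $\beta\in(\alpha,1)$.

The results have two limitations. The moment condition in \eqref{H} is slightly
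stronger than the logarithmic one in \cite{Kes73}. Also, we do not prove
\eqref{order} or regular variation when $A$ has entries of both signs, a critical
block is repeated, and $Z_n$ is unbounded; see Question \ref{que}.
\end{re}

\section{Proofs of the results}\label{sec-2}

The letters $c$ and $C$ denote positive constants that may change from line to
line. A supremum over $a$ or $a_i$ is taken over the unit ball of $\A$. We use
freely that $\langle Y\rangle_q=(\E|Y|^q)^{1/\max\{1,q\}}$ is subadditive in $Y$.
We also use that, in finite dimension, a seminorm is bounded by a multiple of any
seminorm whose kernel is contained in its own. If $\tau$ is a stopping time, then
on $\{\tau<\infty\}$
\begin{equation}\label{stop}
X=\sum_{n<\tau}S_nB_{n+1}+S_\tau X^{(\tau)},
\end{equation}
where $X^{(\tau)}$ is a copy of $X$ independent of the first $\tau$ steps. By
\eqref{H},
\begin{equation}\label{decay}
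\E\|S_n\|^{\alpha/2}\le Ce^{-cn}.
\end{equation}

The first lemma is a probabilistic form of the connecting word argument of
\cite{FL02,Fen09,FK11}.

\begin{lem}\label{connect}
There are $L\in\mathbb N$ and $\eta>0$ such that, for every seminorm $\nu$ on
$\A$, some $k\in\{0,\ldots,L\}$ satisfies
$\PP\bigl(\nu(S_k)\ge\eta\sup_a\nu(a)\bigr)\ge\eta$. Consequently,
\begin{equation}\label{conn}
\sup_a\nu(a)^q\le\eta^{-1-q}\sum_{k\le L}\E\,\nu(S_k)^q\qquad(q>0).
\end{equation}
\end{lem}

\begin{proof}
Choose a basis $(b_i)$ of $\A$ with $b_i$ in the support of some $S_{k_i}$. There
is $\eta_0>0$, independent of $\nu$, with $\max_i\nu(b_i)\ge2\eta_0\sup_a\nu(a)$.
For a maximizing $i$, we have $\nu(S_{k_i})\ge\eta_0\sup_a\nu(a)$ on the event
$\|S_{k_i}-b_i\|\le\eta_0$. Each of these finitely many events has positive
probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro-blocks}]
By irreducibility and compactness,
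\begin{equation}\label{qm}
\sup_a\|x\pi_j(a)y\|\ge c\|x\|\|y\|
\end{equation}
for all matrices $x,y$ of the size of block $j$. The sequence
$u_n=\E\|\pi_j(S_n)\|^q$ is submultiplicative. By \eqref{qm} and \eqref{conn},
\[
u_nu_m\le C\sum_{k\le L}u_{n+k+m}\le C_qu_{n+m},
\]
so $u_n/C_q$ is supermultiplicative. These two facts give \eqref{gibbs}.

Expand the product $S_n$ in triangular form. Each block entry is a sum of
$O(n^{d-1})$ terms
\begin{equation}\label{terms}
\pi_{j_1}(Y_1)G_1\pi_{j_2}(Y_2)\cdots G_{s-1}\pi_{j_s}(Y_s),\qquad j_1<\cdots<j_s.
\end{equation}
Here each $G_i$ is an off-diagonal block of a single factor, and the $Y_i$ are
the products of the intervening factors. All of these are independent. Hence
\begin{equation}\label{poly}
\E\|S_n\|^q\le Cn^{(d-1)\max\{1,q\}}\theta^n
\quad\text{if $\theta>0$ and $\theta\ge\max_je^{P_j(q)}$.}
\end{equation}
Since $P\ge P_j$, we get $P=\max_jP_j$ and the upper bound for $Z_n$. Finally,
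$Z_n\ge e^{nP(\alpha)}=1$ by submultiplicativity.
\end{proof}

Thus a critical block exists. The $P_j$ are convex, so after decreasing $p$ we
may assume that $P_j(p)<0$ for every non-critical $j$. By the Jordan--H\"older
theorem, every irreducible subquotient of $\R^d$ is conjugate to one of the
blocks, and we call it critical if that block is.

Consider the invariant subspaces $V$ for which $\R^d/V$ has no critical block.
They are closed under intersection, so there is a smallest one, $V_0$. It is
non-zero, and all its irreducible quotients are critical. Put
$\|x\|_0=\|x|_{V_0}\|$. Let $\Pi$ be the orthogonal projection onto $V_0$, and
let $\Pi'=I-\Pi$. Then $\Pi'S_n=\Pi'S_n\Pi'$ represents the action on
$\R^d/V_0$, and \eqref{poly} for this action gives
\begin{equation}\label{sub}
\E\|\Pi'S_n\|^\alpha+\E\|\Pi'S_n\|^p\le Ce^{-cn}.
\end{equation}

Let $\mathcal R=\bigcap_j\ker\pi_j$. This is the radical of $\A$, and
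$\mathcal R^d=0$. Wedderburn's principal theorem \cite[\S11.6]{Pie82} gives
$\A=\mathcal S\oplus\mathcal R$, where $\mathcal S$ is a semisimple subalgebra.
Write $D:\A\to\mathcal S$ for the projection. Then
$\|D(y)\|\le C\max_j\|\pi_j(y)\|$, so $\E\|D(S_n)\|^\alpha\le C$ by
\eqref{gibbs}. Put $Z_n^*=\max_{k\le n}Z_k$.

\begin{lem}\label{double}
We have $Z^*_{2n}\le CZ_n^*$ and $Z_n^*\le C\max_{k\le n}\E\|S_k\|_0^\alpha$.
\end{lem}

\begin{proof}
Let $K=4d$, and write $S_{Km}=Y_1\cdots Y_K$ with independent copies $Y_i$ of
$S_m$. Substitute $Y_i=D(Y_i)+(Y_i-D(Y_i))$ and expand. Terms with $d$ or more
factors from $\mathcal R$ vanish. Expanding the differences in the remaining
terms, we express $S_{Km}$ as a signed sum of at most $3^K$ products. In each
product the $i$-th factor is $Y_i$ for $s<d$ indices $i_1<\cdots<i_s$, and is
$D(Y_i)$ otherwise. Its norm is at most
\[
\prod_{i\notin\{i_1,\ldots,i_s\}}\|D(Y_i)\|\ \cdot\
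\sup_{a_1,\ldots,a_{s-1}}\|Y_{i_1}a_1Y_{i_2}\cdots a_{s-1}Y_{i_s}\|,
\]
where the supremum is read as $1$ if $s=0$. Apply \eqref{conn} to each $a_i$ in
turn and use independence. This gives $Z_{Km}\le CZ^*_{d(m+L)}$. Any $n'\le2n$
has the form $Km+r$ with $0\le r<K$ and $dm\le n/2$. So
$Z_{n'}\le CZ_{Km}\le CZ_n^*$ once $n\ge2dL$, and the first claim follows.

For the second claim, use the identity
\[
S_n=S_n\Pi+\Pi'S_n+\sum_{k=1}^n(S_{k-1}\Pi)\,A_k\,(\Pi'A_{k+1}\cdots A_n\Pi').
\]
The three factors in each summand are independent. Now apply \eqref{sub} and the
subadditivity of $\langle\cdot\rangle_\alpha$.
\end{proof}

Next we bound the time that a product spends at each scale. Let $T_n$ be the
restriction of $S_n$ to a non-zero invariant subspace, or one of its diagonal
blocks. Let $E_{n,k}$ be the event $2^{k-1}<\|T_n\|\le2^k$.

\begin{lem}\label{occupy}
For $k\in\mathbb Z$,
\begin{equation}\label{occ}
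\sum_n\PP(E_{n,k})\le C\,\PP\bigl(\sup_n\|T_n\|>2^{k-1}\bigr).
\end{equation}
Let $\xi_{n+1}=\xi\bigl((A_i,B_i)_{i>n}\bigr)\ge0$ for a fixed function $\xi$, and
assume $\E\xi_1^p<\infty$. If $\PP(\sup_n\|T_n\|>s)\le\zeta s^{-\alpha}$ for all
$0<s\le t$, then
\begin{equation}\label{trunc}
\E\Bigl(\sum_n\|T_n\|\,\xi_{n+1}\one_{\{\|T_n\|\le t\}}\Bigr)^p\le C\zeta t^{p-\alpha},
\end{equation}
where $C$ does not depend on $t$ or $\zeta$.
\end{lem}

\begin{proof}
Let $\tau_k$ be the first $n$ for which $E_{n,k}$ occurs. If it occurs again at
time $\tau_k+m$, then the product of the intervening $m$ factors has norm greater
than $1/2$. By \eqref{decay}, $\PP(\|T_m\|>1/2)\le Ce^{-cm}$. The strong Markov
property therefore gives \eqref{occ}. For $\Xi_k=\sum_n\xi_{n+1}\one_{E_{n,k}}$
it also gives
\[
\E\,\Xi_k^p\le\PP(\tau_k<\infty)\,
\E\Bigl(\sum_m\xi_{m+1}\one_{\{\|T_m\|>1/2\}}\Bigr)^p\le C\,\PP(\tau_k<\infty),
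\]
because $\xi_{m+1}$ is independent of $T_m$. The sum in \eqref{trunc} is at most
$\sum2^k\Xi_k$, taken over those $k$ with $2^{k-1}<t$. For these $k$ we have
$\E(2^k\Xi_k)^p\le C\zeta2^{k(p-\alpha)}$. Summing the geometric series of the
$\langle2^k\Xi_k\rangle_p$ proves \eqref{trunc}.
\end{proof}

\begin{lem}\label{crit}
Let $j$ be critical and $\kappa\ge0$. Let $\nu$ be a seminorm on $\A$ such that
$\nu(yy')\le\nu(y)\|y'\|$ for all $y,y'\in\A$, and
\begin{equation}\label{sees}
\sup_a\nu(ay)\ge\kappa\|\pi_j(y)\|\qquad(y\in\Gamma).
\end{equation}
Then, with $c$ independent of $\nu$ and $\kappa$,
\begin{itemize}
\item[(i)] $\E\,\nu(S_m)^\alpha\ge c\kappa^\alpha$ for all $m\ge0$;
\item[(ii)] $\PP\bigl(\sup_m\nu(S_m)\ge c\kappa s\bigr)\ge cs^{-\alpha}$ for all
$s\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
Apply \eqref{conn} to $a\mapsto\nu(ay)$ and integrate over an independent copy
$y$ of $S_m$. With \eqref{sees} and \eqref{gibbs}, this gives
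$\sum_{k\le L}\E\,\nu(S_{k+m})^\alpha\ge c\kappa^\alpha$. Since
$\E\,\nu(S_{m+k})^\alpha\le Z_k\,\E\,\nu(S_m)^\alpha$, we obtain (i).

Let $T_n=\pi_j(S_n)$, and let $\tau$ be the first $n$ with $\|T_n\|>s$, where
$s\ge1$. By \eqref{qm} and (i), $\E\|xT_m\|^\alpha\ge c\|x\|^\alpha$ for all $x$
and $m$. Conditioning at time $\tau$ gives
$C\ge\E\|T_n\|^\alpha\ge cs^\alpha\PP(\tau\le n)$. Thus
$\PP(\tau<\infty)\le Cs^{-\alpha}$. Now \eqref{trunc}, with
$\xi_{n+1}=\|A_{n+1}\|$, yields
\[
\E\bigl(\|T_\tau\|^p;\tau<\infty\bigr)\le Cs^{p-\alpha}.
\]
On the other hand, by \eqref{gibbs},
\[
1\le\E\|T_n\|^\alpha\le C\,\E\bigl(\|T_\tau\|^\alpha;\tau\le n\bigr)
+s^{\alpha/2}\E\|T_n\|^{\alpha/2},
\]
and the last term tends to $0$. H\"older's inequality now gives
\[
c\le(Cs^{p-\alpha})^{\alpha/p}\,\PP(\tau<\infty)^{1-\alpha/p},
\]
that is, $\PP(\tau<\infty)\ge cs^{-\alpha}$.

For $k\le L$, form the product $A_{k+1}A_{k+2}\cdots$ and stop it when its $j$-th
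block first has norm greater than $s$. If this happens, call the result $y_k$.
It is independent of $S_k$, and its law does not depend on $k$. Lemma
\ref{connect} and \eqref{sees} give
\[
\sum_{k\le L}\PP\bigl(y_k\text{ exists and }\nu(S_ky_k)\ge\eta\kappa s\bigr)
\ge\eta\,\PP(\tau<\infty).
\]
Each $S_ky_k$ is one of the products $S_m$, so (ii) follows.
\end{proof}

We need two ways of verifying \eqref{sees}. The first has no uniformity in $x$.
The second is uniform, and it is where the hypothesis of Theorem \ref{thm-2} is
used.

\begin{lem}\label{verify}
\begin{itemize}
\item[(i)] Let $W$ be an invariant subspace whose irreducible quotients are all
critical, and let $x:W\to\R^d$ be a non-zero linear map. Then
$\nu(y)=\|xy|_W\|$ satisfies \eqref{sees} for some critical $j$ and some
$\kappa>0$.
\item[(ii)] Under the hypothesis of Theorem \ref{thm-2}, for each $x\in\Gamma$
the seminorm $\nu(y)=\|xy\|$ satisfies \eqref{sees} for some critical $j$, with
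$\kappa=c\|x\|_0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The subspace $\{w\in W:x\A w=0\}$ is invariant and proper. Enlarge it to a
maximal proper invariant subspace $W'$ of $W$. Then $W/W'$ is conjugate to a
critical block $j$. If $\sup_a\nu(ay)=0$, then $yW\subset W'$ and so
$\pi_j(y)=0$. Comparing these two seminorms of $y$ gives \eqref{sees}.

(ii) Suppose first that $A$ is non-negative, and use the original coordinates.
Let $R_i$ be the set of $i'$ such that $\gamma_{ii'}>0$ for some
$\gamma\in\Gamma$. Note that $i\in R_i$. Choose a finite sum $H$ of elements of
$\Gamma$ such that $H_{ii'}>0$ whenever $i'\in R_i$. The vectors whose
coordinates in $R_i$ vanish form an invariant subspace $W_i$, and $y$ acts on
$\R^d/W_i$ by its $R_i\times R_i$ submatrix $y^{(i)}$. Let $x_i$ be the $i$-th
column of $x$. Non-negativity gives
\[
\|xHy\|\ge c|x_i|\,\|y^{(i)}\|\qquad(x,y\in\Gamma).
\]
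If $\R^d/W_i$ has no critical block, then $V_0\subset W_i$, so the $i$-th
coordinate vanishes on $V_0$. Hence $\|x\|_0\le C|x_i|$ for some $i$ such that
$\R^d/W_i$ has a critical block $j$. For this $j$ we have
$\|y^{(i)}\|\ge c\|\pi_j(y)\|$, and \eqref{sees} follows.

Now suppose that no two critical blocks are conjugate. For critical $j$, let
$\mathcal S_j$ be the simple factor of $\mathcal S$ on which $\pi_j$ is non-zero,
and let $e_j$ be its unit. Since $\pi_j$ occurs only once, $e_j\R^d$ is
irreducible under $\mathcal S_j$. Its invariant subspace
$e_j\mathcal Re_j\R^d$ is proper, because $\mathcal R$ is nilpotent. So
$e_j\mathcal Re_j=0$. Thus $y_j=e_jye_j$ belongs to $\mathcal S_j$ for every
$y\in\A$, and $\|y_j\|\ge\|\pi_j(y)\|$.

Sum the subspaces $\A e_j\R^d$ over all critical $j$. The quotient by this sum
has no critical block, so the sum contains $V_0$. Hence there are a critical $j$
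and $a_0$ in the unit ball of $\A$ such that $w=xa_0e_j$ has
$\|w\|\ge c\|x\|_0$. If $w=we_j\ne0$ and $y_j\ne0$, then
$w\mathcal S_jy_j\ne0$, because $\mathcal S_j$ is simple. By compactness, some
$b\in\mathcal S_j$ with $\|b\|\le1$ satisfies $\|wby_j\|\ge c\|w\|\|y_j\|$. Since
$wby_j=x(a_0b)ye_j$, this proves \eqref{sees}.
\end{proof}

The next lemma passes from matrix products to $X$. The stopping argument in its
first part goes back to Grincevi\v{c}ius \cite{Gri80}.

\begin{lem}\label{compare}
\begin{itemize}
\item[(i)] $\PP(|X|>ct)\ge c\,\PP(\sup_n\|S_n\|>t)$ for all $t>0$.
\item[(ii)] Let $\zeta\ge1$ be a non-decreasing function with
$\PP(\sup_n\|S_n\|_0>t)\le t^{-\alpha}\zeta(t)$ for all $t>0$. Then
$\PP(|X|>t)\le Ct^{-\alpha}\zeta(t)$ for $t\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Use \eqref{stop} at the first time $\tau$ with $\|S_\tau\|>t$. If $X$ is not
carried by a hyperplane, its support contains $d+1$ affinely independent points.
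Looking at small balls around them, we get $\PP(|b+gX|\ge c\|g\|)\ge c$ for all
vectors $b$ and matrices $g$. In the non-negative case the same holds for
non-negative $b$ and $g$: choose a column $i$ of $g$ of largest norm, and use
$\PP(X_i\ge c)\ge c$. In both cases (i) follows.

(ii) By \eqref{sub}, $\E|\Pi'X|^p<\infty$. Put
\[
v_{n+1}=\Pi\bigl(A_{n+1}\Pi'X^{(n+1)}+B_{n+1}\bigr)\in V_0 .
\]
Then $\E|v_1|^p<\infty$ and $\Pi X=A_1\Pi X^{(1)}+v_1$. Since
$S_n\Pi X^{(n)}\to0$ in probability, iteration gives
$|\Pi X|\le\sum_n\|S_n\|_0|v_{n+1}|$. On the event $\sup_n\|S_n\|_0\le t$, this
is the sum in \eqref{trunc} for $T_n=S_n|_{V_0}$. Markov's inequality with
exponent $p$, applied to this sum and to $\Pi'X$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}(i), (ii) and of \eqref{order}]
The lower bound in Theorem \ref{thm-1}(i) follows from Lemma \ref{crit}(ii), with
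$\nu=\|\cdot\|$, and Lemma \ref{compare}(i). By \eqref{decay}, there is an
integer $K$ such that
\begin{equation}\label{late}
\sum_{n>K\log t}\PP(\|S_n\|>t)\le Ct^{-\alpha}\qquad(t\ge1).
\end{equation}
For $n\le K\log t$ use $\PP(\|S_n\|>t)\le t^{-\alpha}Z_n$. Proposition
\ref{pro-blocks} and Lemma \ref{compare}(ii) then give the upper bound in (i).

Suppose that $\PP(|X|>t)=O(t^{-\alpha})$. By Lemma \ref{compare}(i) and
\eqref{occ}, each $k\ge1$ satisfies
\[
\sum_n\E\bigl(\|S_n\|^\alpha;\,2^{k-1}<\|S_n\|\le2^k\bigr)\le C .
\]
For a large fixed integer $K'$ and all $n\le N$, we also have
\[
\E\bigl(\|S_n\|^\alpha;\|S_n\|>2^{K'N}\bigr)
\le2^{-K'N(p-\alpha)}(\E\|A\|^p)^n\le1 .
\]
Hence $\sum_{n\le N}Z_n\le CN$, and some $k\le N$ has $Z_k+Z_{N-k}\le2C$. So
$Z_N\le Z_kZ_{N-k}\le C^2$. This proves one direction of (ii).

Assume from now on either that $Z_n$ is bounded or that the hypothesis of Theorem
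\ref{thm-2} holds. We claim that
\begin{equation}\label{persist}
\E\|xS_m\|^\alpha\ge c\|x\|_0^\alpha\qquad(x\in\Gamma,\ m\ge0).
\end{equation}
Under the second assumption this follows from Lemmas \ref{verify}(ii) and
\ref{crit}(i). Under the first, $\inf_m\langle\|xS_m\|_0\rangle_\alpha$ is a
continuous function of the linear map $x|_{V_0}$. It is positive when
$x|_{V_0}\ne0$, by Lemmas \ref{verify}(i) and \ref{crit}(i). Compactness and
scaling give \eqref{persist}.

By \eqref{persist}, $Z_n\ge c\,\E\|S_k\|_0^\alpha$ for $k\le n$. So
$Z_n\asymp Z_n^*$ by Lemma \ref{double}. Applying \eqref{persist} at the first
time $k$ with $\|S_k\|_0>t$, we get
\[
\PP\bigl(\max_{k\le n}\|S_k\|_0>t\bigr)\le Ct^{-\alpha}Z_n .
\]
Take $n=K\lceil\log t\rceil$ and use \eqref{late} and Lemmas \ref{double} and
\ref{compare}(ii). The result is
$\PP(|X|>t)\le Ct^{-\alpha}Z^*_{\lceil\log t\rceil}$. This completes (ii) and
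proves the upper bound in \eqref{order}.

For the lower bound in \eqref{order}, let $n=\lfloor\epsilon\log t\rfloor$ with
$\epsilon>0$ small. By Lemma \ref{double}, some $k\le n$ has
$\E\|S_k\|_0^\alpha\ge cZ_n^*$. Condition on the first $k$ steps, and apply
Lemmas \ref{verify}(ii) and \ref{crit}(ii) with $x=S_k$ and $s=t/\|S_k\|_0$. We
obtain
\begin{align*}
t^\alpha\,\PP\bigl(\sup_m\|S_m\|>ct\bigr)
&\ge c\,\E\bigl(\|S_k\|_0^\alpha;\|S_k\|_0\le t\bigr)\\
&\ge c\bigl(cZ_n^*-t^{\alpha-p}(1+\E\|A\|^p)^n\bigr).
\end{align*}
If $\epsilon$ is small enough, the subtracted term tends to $0$, while
$Z_n^*\ge1$. Moreover, $Z_n^*\ge cZ^*_{\lceil\log t\rceil}$ by Lemma
\ref{double}. Lemma \ref{compare}(i) now gives the lower bound for large $t$.
Bounded $t$ are covered by Theorem \ref{thm-1}(i).
\end{proof}

The limit statements rest on a theorem of Choquet--Deny type. Stationary measures
on $\R^d\setminus\{0\}$ are used for the same purpose in \cite{BDGHU09,GL16}. The
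maximum principle below is modelled on the classical one in
\cite[\S XI.2]{Fel71}. By a {\it test function} we mean a bounded Lipschitz
function on $\R^d$ that vanishes near the origin.

\begin{pro}\label{CD}
Let the equation be non-arithmetic. Let $\Lambda\ne0$ be a measure on
$\R^d\setminus\{0\}$ such that $\Lambda(|x|>r)\le Cr^{-\alpha}$ for all $r>0$,
and $\Lambda(f)=\E\,\Lambda(f\circ A)$ for all test functions $f$. If $A$ and $B$
are non-negative, assume also that $\Lambda$ is carried by non-negative vectors.
Then $\Lambda$ is homogeneous.
\end{pro}

\begin{proof}
The identity $\Lambda(f)=\E\,\Lambda(f\circ A)$ extends to all Borel $f\ge0$ with
$f(0)=0$. Hence the span $W$ of the support of $\Lambda$ is invariant. Let
$x\mapsto\bar x$ be the map onto an irreducible quotient of $W$, identified with
block $j$. For some $r>0$ and all $n$,
\[
0<\Lambda(|\bar x|>r)=\E\,\Lambda(|\pi_j(S_n)\bar x|>r)
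\le Cr^{-\alpha}\E\|\pi_j(S_n)\|^\alpha .
\]
So every irreducible quotient of $W$ is critical.

Let $U$ be the space of linear maps $W\to\R^d$, on which $\A$ acts from the
right. Call a continuous function $h$ on $U$ {\it harmonic} if $h(g)=\E h(gA)$
for all $g$. Put $\delta_sh(g)=e^{\alpha s}h(e^{-s}g)$. For a test function $f$,
let $h_f(g)=\Lambda(f\circ g)$. Each $\delta_sh_f$ is harmonic. It is the
integral of $f\circ g$ against a dilate of $\Lambda$ that satisfies the same tail
bound. Therefore $|\delta_sh_f(g)|\le C\|g\|^\alpha$, and the family
$(\delta_sh_f)_{s\in\R}$ is equicontinuous on bounded sets. Its closure
$\mathcal H_f$ under locally uniform convergence is compact, is invariant under
every $\delta_s$, and consists of harmonic functions.

{\it Step 1: a positive homogeneous harmonic function.} Take a test function
$f_0\ge0$ equal to $1$ on $\{|x|\ge1\}$. Since the support of $\Lambda$ spans
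$W$, we have $h_{f_0}(y)\ge c$ whenever $\|y\|>C$. Fix $g\ne0$ in $U$. Optional
stopping for the non-negative martingale $h_{f_0}(e^{-s}gS_n)$ gives, for large
$s$,
\[
h_{f_0}(e^{-s}g)\ge c\,\PP\bigl(\sup_n\|gS_n|_W\|>Ce^s\bigr)\ge c(g)e^{-\alpha s}.
\]
The second inequality comes from Lemmas \ref{verify}(i) and \ref{crit}(ii). Let
$N$ be a locally uniform limit point of $T^{-1}\int_0^T\delta_sh_{f_0}\,ds$ as
$T\to\infty$. Then $N$ is harmonic, $\delta_sN=N$ for all $s$, and $N(g)>0$ for
$g\ne0$.

{\it Step 2: the maximum principle.} Let $\mathcal K\subset U$ be the closure of
$\{t\gamma|_W:t\ge0,\ \gamma\in\Gamma\}$, and let $\mathcal K_1$ be its
intersection with the unit sphere. Fix a test function $f$ and $\sigma\in\R$. Put
\[
m=\max\Bigl\{\frac{\delta_\sigma h(g)-h(g)}{N(g)}:\
(h,g)\in\mathcal H_f\times\mathcal K_1\Bigr\}.
\]
Call a subset of $\mathcal H_f\times\mathcal K_1$ {\it invariant} if, along with
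$(h,g)$, it contains
\[
\bigl(\delta_{-\log\|gw\|}h,\ gw/\|gw\|\bigr)
\quad\text{for all $w\in\Gamma$ with $gw\ne0$.}
\]
For $h\in\mathcal H_f$, the harmonic function $mN-\delta_\sigma h+h$ is
non-negative on $\mathcal K$, by scaling. If it vanishes at $g\in\mathcal K$,
then it vanishes on $g\Gamma$. So the set of maximizers is closed and invariant.
By Zorn's lemma it contains a minimal non-empty closed invariant set
$\mathcal E$.

The maps $(h,g)\mapsto(\delta_sh,g)$ carry minimal sets to minimal sets, and two
minimal sets that meet are equal. Let $G$ be the closed subgroup of all $s\in\R$
for which this map preserves $\mathcal E$.

{\it Step 3: $G=\R$.} Let $\mathcal Z$ be the projection of $\mathcal E$ to
$\mathcal K_1$. It is minimal under the maps $g\mapsto gw/\|gw\|$. Its span $U_1$
is a right $\A$-module. Choose a maximal proper submodule $U_2$ of $U_1$. Then
$U_1/U_2$ is isomorphic to the row vectors acted on by some $\pi_j$. By
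minimality, $\mathcal Z$ does not meet $U_2$. So, by compactness, the norm of a
multiple of an element of $\mathcal Z$ is comparable to the norm of its class
modulo $U_2$. Hence
\begin{equation}\label{dom}
\|gw\|\le C\|\pi_j(w)\|\qquad(g\in\mathcal Z,\ w\in\Gamma).
\end{equation}
Since $0<N(g)=\E N(gS_n)\le C\,\E\|\pi_j(S_n)\|^\alpha$ for all $n$, the block
$j$ is critical.

Let $\gamma$ be admissible for $j$, and put $w=\gamma^{d!}$ and
$r=r_j(\gamma)^{d!}$. By \eqref{dom}, the spectral radius of $w$ on $U_1$ equals
$r$. Choose $g\in\mathcal Z$ with $\limsup_k\|gw^k\|^{1/k}=r$. We claim that
\begin{equation}\label{power}
k^{-l}r^{-k}gw^k\longrightarrow g_\infty\ne0\qquad\text{for some integer }l\ge0.
\end{equation}
If $r_j(\gamma)$ is the only eigenvalue of $\gamma$ of its modulus, this follows
from the Jordan form. Otherwise $A$ and $B$ are non-negative. Then $g$ is the
restriction of a non-negative matrix, because such restrictions form a
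polyhedral, hence closed, cone. Also, $W$ has a basis of non-negative vectors.
The non-zero communicating classes of the non-negative matrix $w$ are primitive.
By the Perron--Frobenius theorem, each entry of $w^k$ is therefore either
eventually zero or asymptotic to some $ck^l\rho^k$ with $c,\rho>0$. In the chosen
basis, the entries of $gw^k$ are non-negative combinations of these, and
\eqref{power} follows.

Thus $y=g_\infty/\|g_\infty\|$ lies in $\mathcal Z$ and satisfies $yw=ry$. If
$(h,y)\in\mathcal E$, then $(\delta_{-\log r}h,y)\in\mathcal E$. By Step 2, this
shows that $d!\log r_j(\gamma)\in G$. Non-arithmeticity now gives $G=\R$.

{\it Step 4: conclusion.} For $(h,g)\in\mathcal E$ and $k\ge1$, Step 3 gives
$\delta_{k\sigma}h(g)-h(g)=kmN(g)$. The left side is bounded in $k$, so $m=0$.
Thus $\delta_\sigma h\le h$ on $\mathcal K_1$ for all $h\in\mathcal H_f$. As
$\sigma\in\R$ is arbitrary, equality holds. Evaluating at the inclusion map
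$W\to\R^d$, we find
$e^{\alpha\sigma}\int f(e^{-\sigma}x)\,d\Lambda(x)=\Lambda(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1}(iii) and end of the proof of Theorem \ref{thm-2}]
Put $z=1$ if $Z_n$ is bounded. Otherwise put $z(t)=Z^*_{\lceil\log t\rceil}$ for
$t\ge1$ and $z(t)=1$ for $t<1$. We know that
$\PP(|X|>t)\asymp t^{-\alpha}z(t)$ for $t\ge2$, and that $z(t^2)\le Cz(t)$.
Define
\[
\Lambda_t=t^\alpha z(t)^{-1}\,\PP(X/t\in\cdot\,)\qquad(t\ge2).
\]
Then $\Lambda_t(|x|>r)\le Cr^{-\alpha}$ for $0<r\le t$. For $r>t$ we have
$z(rt)\le Cz(r)\le Cr^{\alpha/2}$, so $\Lambda_t(|x|>r)\le Cr^{-\alpha/2}$. Also
$\Lambda_t(|x|>1)\ge c$. Hence every sequence tending to infinity has a
subsequence $t_k$ along which $\Lambda_{t_k}$ converges to some $\Lambda\ne0$,
and $\Lambda(|x|>r)\le Cr^{-\alpha}$ for all $r>0$.

Fix a test function $f$. As $k\to\infty$,
\begin{equation}\label{unif}
\iint f(gx+b/t_k)\,d\Lambda_{t_k}(x)\,d\omega(g,b)
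-\int\Lambda(f\circ g)\,d\omega(g,b)\longrightarrow0,
\end{equation}
uniformly over any family of measures $\omega$ on pairs $(g,b)$ for which the
integrals $\int(1+\|g\|^p+|b|^p)\,d\omega$ are bounded. Indeed, the inner
integral converges uniformly for bounded $(g,b)$, by equicontinuity. It is also
dominated by $C(1+\|g\|^\alpha+|b|^\alpha)$, by the tail bounds above and because
the total mass of $\Lambda_t$ is at most $t^\alpha$. Since $p>\alpha$, this
proves \eqref{unif}.

Taking $\omega$ to be the law of $(A,B)$, we get
$\Lambda(f)=\E\,\Lambda(f\circ A)$. By Proposition \ref{CD}, $\Lambda$ is
homogeneous. In particular it gives no mass to spheres, and
\[
\frac{\PP(|X|>st_k)}{\PP(|X|>t_k)}\longrightarrow
\frac{\Lambda(|x|>s)}{\Lambda(|x|>1)}=s^{-\alpha}.
\]
The original sequence was arbitrary, so Theorem \ref{thm-2} is proved.

Finally, let $Z_n$ be bounded. For $s\ge1$, let $\tau$ be the first $n$ with
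$\|S_n\|>s$, and let $Y=\sum_{n<\tau}S_nB_{n+1}$. By Lemma \ref{compare}(i) and
\eqref{trunc},
\[
\PP(\tau<\infty)\le Cs^{-\alpha},\qquad
\E|Y|^p+\E\bigl(\|S_\tau\|^p;\tau<\infty\bigr)\le Cs^{p-\alpha}.
\]
So \eqref{unif} applies, uniformly in $s$, to the measures
\[
\omega_s=s^\alpha\,\PP\bigl((S_\tau/s,Y/s)\in\cdot\,,\ \tau<\infty\bigr).
\]
On $\{\tau=\infty\}$ we have $X=Y$. By Markov's inequality, this event
contributes at most $Ct^{\alpha-p}$ in absolute value to $\Lambda_{st}(f)$. By
\eqref{stop}, the contribution of $\{\tau<\infty\}$ to $\Lambda_{st_k}(f)$ is the
double integral in \eqref{unif} with $\omega=\omega_s$.

Put $h(g)=\Lambda(f\circ g)$. Homogeneity and optional stopping give
\[
\int h(g)\,d\omega_s(g,b)=\E\bigl(h(S_\tau);\tau<\infty\bigr)=h(I)=\Lambda(f).
\]
Optional stopping is justified because $h(S_n)$ is a martingale and
\[
\E\bigl(|h(S_n)|;\tau>n\bigr)\le Cs^{\alpha/2}\E\|S_n\|^{\alpha/2}\longrightarrow0 .
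\]
Therefore $\sup_{s\ge1}|\Lambda_{st_k}(f)-\Lambda(f)|\to0$ as $k\to\infty$. This
means that $\Lambda_t\to\Lambda$ as $t\to\infty$.
\end{proof}

\section{Extensions and remarks}\label{sec-3}

In a reducible equation, different coordinates may have different tail exponents.
They are covered by the following statement.

\begin{cor}\label{marg}
Assume that $Z_n$ is bounded or that the hypothesis of Theorem \ref{thm-2} holds.
Let $u$ be a row vector with $\sup_a|uax|\ge c|x|$ on the support of $X$. Then
$\PP(|uX|>t)\asymp\PP(|X|>t)$ for large $t$. In the non-arithmetic case,
$\PP(|uX|>t)$ is regularly varying with index $-\alpha$.
\end{cor}

\begin{proof}
Choose $R$ so that, with probability at least $1-\eta/2$, we have
$|u\sum_{n<k}S_nB_{n+1}|\le R$ for all $k\le L$. Use \eqref{stop} with $\tau=k$,
and apply Lemma \ref{connect} to $a\mapsto|uax|$. This gives
\[
(L+1)\,\PP(|uX|>t)\ge\tfrac\eta2\,\PP\bigl(|X|>C(t+R)\bigr),
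\]
which proves the first claim. Hence every limit point $\Lambda$ of $\Lambda_t$
has $\Lambda(|ux|>1)>0$. The second claim follows from the homogeneity of
$\Lambda$, as in the last proof.
\end{proof}

The condition on $u$ can always be arranged by passing to the quotient by the
invariant subspace $\{x:u\A x=0\}$. For the $i$-th coordinate of a non-negative
equation, one may instead keep only the coordinates in the set $R_i$ from Lemma
\ref{verify}, which preserves non-negativity. Thus each coordinate of a
non-negative equation has a regularly varying tail, provided that its own
subsystem satisfies \eqref{H} and is non-arithmetic.

For triangular $2\times2$ matrices with two critical entries, the logarithmic
exponents $\alpha/2$, $\alpha$ and $1$ were found in \cite{DZ18,DM22}. In
dimension three there is a continuum of possibilities. Let $0<\alpha<\kappa<1$.
Let $\lambda$ be a non-constant lognormal variable with $\E\lambda^\alpha=1$. Let
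$\xi\in\{0,2\}$ be independent of $\lambda$, with $\PP(\xi=2)=2^{-\kappa}$. Take
\[
A=\lambda U,\qquad
U=\begin{pmatrix}1&1&0\\0&\xi&1\\0&0&1\end{pmatrix},\qquad
B=\begin{pmatrix}1\\1\\1\end{pmatrix}.
\]
This equation satisfies \eqref{H} and is non-arithmetic, and
$Z_n=\E\|U_1\cdots U_n\|^\alpha$. The corner entry of $U_1\cdots U_n$ is
$\sum_{i<j\le n}\xi_{i+1}\cdots\xi_{j-1}$, a sum familiar from random walks in
random environment \cite{KKS75}.

All entries of $U_1\cdots U_n$ are at most $\sum_{i=0}^nQ_i$, where
$Q_i=\sum_{j\ge i}\xi_{i+1}\cdots\xi_j$ satisfies $\PP(Q_i>s)\le Cs^{-\kappa}$.
Splitting at $s=n^{1/\kappa}$ gives
\[
Z_n\le C\bigl(n\,\E(Q_0;Q_0\le s)\bigr)^\alpha+Cn\,\E(Q_0^\alpha;Q_0>s)
\le Cn^{\alpha/\kappa}.
\]
For the reverse bound, let $l=\lfloor\kappa^{-1}\log_2n\rfloor$. The events
$\{\xi_i=0,\ \xi_{i+1}=\cdots=\xi_{i+l}=2\}$, $1\le i<n-l$, have probabilities
comparable to $1/n$, and any two of them are disjoint or independent. By the
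second moment inequality, one of them occurs with probability at least $c$ when
$n$ is large. The corner entry is then at least $2^l$. So
$Z_n\asymp n^{\alpha/\kappa}$, and Theorem \ref{thm-2} gives
\[
\PP(|X|>t)\asymp t^{-\alpha}(\log t)^{\alpha/\kappa}.
\]
The exponent $\alpha/\kappa$ is determined by the middle block, although that
block is not critical.

\begin{que}\label{que}
Does Theorem \ref{thm-2} hold for real matrices with repeated critical blocks?
\end{que}

Theorem \ref{thm-1} gives a positive answer when $Z_n$ is bounded. In general,
Lemma \ref{verify}(ii) is the only step that uses the hypothesis, and it can fail
through cancellation. For example, the matrices
$\bigl(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}1&-n\\0&1\end{smallmatrix}\bigr)$ are both large, but
their product stays bounded whatever bounded element of the algebra they generate
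is inserted between them.

\end{document}
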